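\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}
\title[Characters in the Zassenhaus filtration]{Distribution of characters in the Zassenhaus filtration of mild pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\Delta$ of order prime to $p$ act faithfully on a mild Golod--Shafarevich pro-$p$-group $G$. We determine the $\Delta$-module $G_{(n)}/G_{(n+1)}$ up to an exponentially small relative error. We show that every irreducible representation of $\Delta$ occurs infinitely often in these modules, unless the graded Lie algebra of $G$ has two nonzero commuting ideals. For balanced mild groups on at least five generators, the irreducible representations are equidistributed, subject only to the restriction imposed by scalars.
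\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and let $G$ be a finitely generated pro-$p$-group. If $I$ is the augmentation ideal of $\F_p[[G]]$, then the subgroups
\[
G_{(n)}=\{g\in G\mid g-1\in I^n\},\qquad n\geq 1,
\]
form the Zassenhaus filtration of $G$. They are characteristic, so a finite group $\Delta$ of automorphisms of $G$ acts on each quotient $G_{(n)}/G_{(n+1)}$. We always assume that $p\nmid|\Delta|$. For an irreducible character $\chi$ of $\Delta$ we put
\[
m_n(\chi)=\text{the multiplicity of $\chi$ in } (G_{(n)}/G_{(n+1)})\otimes\overline{\F}_p .
\]
Such actions are common in number theory. If $G$ is the Galois group of a pro-$p$-extension of a number field $K$, and the extension is Galois over a subfield $K_0$ with $p\nmid[K:K_0]$, then ${\rm Gal}(K/K_0)$ acts on $G$ by the Schur--Zassenhaus theorem. The groups that occur in this way are often mild \cite{La,Fo,Ga}. Our aim is to decide which $\chi$ occur for infinitely many $n$, and how often they occur.

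For free groups the subject is classical. Brandt \cite{Br} computed the characters of a free Lie algebra, and Bryant and Kov\'acs \cite{BK} showed that its finite truncations eventually contain regular modules. For trivial $\Delta$, Min\'a\v{c}, Rogelstad and T\^an \cite{MRT} expressed the dimension of $G_{(n)}/G_{(n+1)}$ through the Hilbert--Poincar\'e series of $\F_p[[G]]$. Weigel \cite{We} related the growth of a graded Lie algebra of type FP to the roots of a polynomial. The work closest to ours is that of Hamza \cite{Ha}. He obtained equivariant dimension formulas for cyclic $\Delta$ and took up the question of which eigenspaces are infinite-dimensional. He showed that all of them are when $G$ is free and noncommutative, and he treated certain mild examples. As far as we know, the question has remained open for general mild groups, even for cyclic $\Delta$.

We answer it for mild Golod--Shafarevich groups and arbitrary $\Delta$. Let $\rho$ be the exponential growth rate of $\dim I^n/I^{n+1}$. In Theorem~\ref{thm:main} we produce a normal subgroup $\Delta_*$ of $\Delta$, a linear character $\omega$ of $\Delta_*$ and a number $\sigma<\rho$ such that
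\[
m_n(\chi)=\frac{\langle\chi|_{\Delta_*},\omega^n\rangle}{[\Delta:\Delta_*]}\cdot\frac{\rho^n}{n}+O(\sigma^n).
\]
In Theorem~\ref{thm:equi} we give numerical conditions under which $\Delta_*$ consists only of the elements that act as scalars on $G/G_{(2)}$. They hold for every mild group with $d\geq5$ generators and $d$ relations. In Theorem~\ref{thm:missing} we show that a character can occur finitely often only if the graded Lie algebra of $G$ has two nonzero commuting ideals. Direct products of free groups show that this exception is needed. In Corollary~\ref{cor:Hausdorff} we deduce the Hausdorff dimension of the subgroup of fixed points.

The formula for $m_n(\chi)$ needs only that the graded group algebra is of type FP and that its Hilbert--Poincar\'e series has a simple pole at $1/\rho<1$. We do not settle the question for Golod--Shafarevich groups that are not mild, nor for the borderline mild groups with a double pole.

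The paper is organized as follows. Section 2 contains the equivariant Hilbert--Poincar\'e series and an exact character formula. In Section 3 we prove the asymptotic formula. Section 4 is about equidistribution for mild groups, and Section 5 is about missing characters. Section 6 gives examples.

\section{Equivariant Hilbert--Poincar\'e series}
Put $k=\overline{\F}_p$. We fix an isomorphism from $k^\times$ onto the group of complex roots of unity of order prime to $p$, and use it to view eigenvalues as complex numbers. As $p\nmid|\Delta|$, all $k\Delta$-modules are semisimple, and their Brauer characters are the ordinary characters of $\Delta$. We write $\chi_M$ for the character of $M$.

\begin{defn}
A \emph{pair} $(L,\Delta)$ consists of a graded restricted Lie algebra $L=\bigoplus_{n\geq1}L_n$ over $k$, generated by the finite-dimensional space $V=L_1$, and a finite group $\Delta$ of graded automorphisms of $L$ of order prime to $p$. We write $A=u(L)$ for the restricted enveloping algebra, and we set
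\[
d=\dim V,\qquad c_n=\dim L_n,\qquad \ell_n=\chi_{L_n},\qquad
P_\delta(t)=\sum_{n\geq0}\chi_{A_n}(\delta)t^n\quad(\delta\in\Delta).
\]
The multiplicity of an irreducible character $\chi$ in $L_n$ is denoted by $m_n(\chi)$.
\end{defn}

The link with groups is the following theorem; see \cite[Chapter 12]{DDMS} and \cite{Qu}.

\begin{thm}[Jennings, Lazard, Quillen]
Let $G$ be a finitely generated pro-$p$-group. Then $\gr(G)=\bigoplus G_{(n)}/G_{(n+1)}$ is a restricted Lie algebra generated in degree $1$. Its restricted enveloping algebra is naturally isomorphic to $\gr(\F_p[[G]])=\bigoplus I^n/I^{n+1}$.
\end{thm}

An automorphism of $G$ of order prime to $p$ that is trivial on $G/G_{(2)}$ is trivial. Hence $G$ and $\Delta$ give a pair $(\gr(G)\otimes k,\Delta)$, and all results on pairs apply to groups. In the rest of the paper $(L,\Delta)$ is a pair.

Define numbers $s_n(\delta)$ and $w_n(\delta)$ by
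\[
\log P_\delta(t)=\sum_{n\geq1}s_n(\delta)\frac{t^n}{n},\qquad
w_n(\delta)=\frac1n\sum_{m\mid n}\mu(n/m)\,s_m(\delta^{n/m}),
\]
where $\mu$ is the M\"obius function. For $\delta=1$ the next result is the formula of \cite[Section 2]{MRT}, and the proof follows the one given there. See \cite{Ha} for cyclic $\Delta$.

\begin{prop}\label{prop:exact}
For all $n\geq1$ and $\delta\in\Delta$ we have
\[
\ell_n(\delta)=\sum_{j\geq0,\ p^j\mid n}w_{n/p^j}(\delta^{p^j}).
\]
\end{prop}
\begin{proof}
Choose a homogeneous basis of $L$ consisting of eigenvectors of $\delta$. The ordered monomials in this basis with exponents less than $p$ form a basis of $A$, and they are eigenvectors too. Therefore
\begin{equation}\label{eq:PBW}
P_\delta(t)=\prod_{n\geq1}\prod_{\lambda}\frac{1-\lambda^pt^{np}}{1-\lambda t^n},
\end{equation}
where $\lambda$ runs over the eigenvalues of $\delta$ on $L_n$, with multiplicities. Put $W_n(\delta)=\ell_n(\delta)-\ell_{n/p}(\delta^p)$, the second term being $0$ if $p\nmid n$. The logarithm of \eqref{eq:PBW} gives
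\[
s_m(\delta)=\sum_{i\mid m}i\,W_i(\delta^{m/i}).
\]
Substituting this into the definition of $w_n$, we get
\[
n\,w_n(\delta)=\sum_{i\mid n}i\,W_i(\delta^{n/i})\sum_{i\mid m\mid n}\mu(n/m)=n\,W_n(\delta).
\]
So $\ell_n(\delta)=w_n(\delta)+\ell_{n/p}(\delta^p)$, and we iterate this identity.
\end{proof}

We say that the pair is \emph{of type FP} if $\bigoplus_{i,j}\Tor^A_{i,j}(k,k)$ is finite-dimensional. Here $j$ is the internal degree. In that case we define polynomials
\[
f_\delta(t)=\sum_{i,j}(-1)^i\chi_{\Tor^A_{i,j}(k,k)}(\delta)\,t^j .
\]

\begin{lem}\label{lem:Euler}
If the pair is of type FP, then $P_\delta(t)=1/f_\delta(t)$.
\end{lem}
\begin{proof}
The reduced bar complex of $A$ is $\Delta$-equivariant and is finite-dimensional in each internal degree. Its graded Euler character at $\delta$ is $\sum_{i\geq0}(-1)^i(P_\delta-1)^i=1/P_\delta$. This equals the graded Euler character of its homology, which is $f_\delta$.
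\end{proof}

\section{Pairs with a simple pole}
Let $1/\rho$ be the radius of convergence of $P_1(t)$. Throughout this section we make the following assumption.
\[
\tag{S}\label{eq:S}
\text{The pair is of type FP, $\rho>1$, and $1/\rho$ is a simple zero of $f_1$.}
\]
Write $f_\delta(t)=\prod(1-\gamma t)$, and call the numbers $\gamma$ the \emph{inverse roots} of $f_\delta$. Since $|\chi_{A_n}(\delta)|\leq\dim A_n$, the series $P_\delta$ converges for $|t|<1/\rho$. So every inverse root satisfies $|\gamma|\leq\rho$. Let $\Gamma_\delta$ be the multiset of inverse roots of $f_\delta$ with $|\gamma|=\rho$.

We fix $\sigma$ with $\sqrt\rho<\sigma<\rho$ that exceeds the absolute values of all the other inverse roots of all the $f_\delta$. Implied constants depend only on the pair and on $\sigma$.

\begin{lem}\label{lem:estimate}
We have $n\,\ell_n(\delta)=\sum_{\gamma\in\Gamma_\delta}\gamma^n+O(\sigma^n)$.
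\end{lem}
\begin{proof}
By Lemma~\ref{lem:Euler}, $s_m(\delta)$ is the sum of the $m$-th powers of the inverse roots of $f_\delta$. Thus $s_m(\delta)=O(\rho^m)$, and $n\,w_n(\delta)=s_n(\delta)+O(\rho^{n/2})$. The terms with $j\geq1$ in Proposition~\ref{prop:exact} contribute $O(\rho^{n/2})$ in total. Hence $n\,\ell_n(\delta)=s_n(\delta)+O(n\rho^{n/2})$, which gives the claim.
\end{proof}

By a \emph{trigonometric polynomial} we mean a function $T(n)=\sum_za_zz^n$ on the integers, where $z$ runs over finitely many distinct complex numbers of absolute value $1$. Its mean value $\lim_N N^{-1}\sum_{n=1}^NT(n)$ is the coefficient $a_1$.

\begin{lem}\label{lem:trig}
Let $T$ be a real trigonometric polynomial with $\liminf_{n\to\infty}T(n)\geq0$. Then the mean value of $T$ is nonnegative, and it is zero only if $T=0$.
\end{lem}
\begin{proof}
By compactness of the torus, there are integers $N_j\to\infty$ with $z^{N_j}\to1$ for all $z$ occurring in $T$. Then $T(n)=\lim_jT(n+N_j)\geq0$ for each $n$. This proves the first statement. If the mean value is zero, then the inequality $0\leq T^2\leq(\sup T)\,T$ shows that the mean value of $T^2$ is zero. But the latter equals $\sum|a_z|^2$.
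\end{proof}

Put $x_n=nc_n\rho^{-n}$.

\begin{lem}\label{lem:consecutive}
There is $\varepsilon>0$ such that $x_{n-1}\geq\varepsilon$ and $x_n\geq\varepsilon$ hold simultaneously for infinitely many $n$.
\end{lem}
\begin{proof}
By \eqref{eq:S}, the number $\rho$ occurs exactly once in $\Gamma_1$. Lemma~\ref{lem:estimate} then shows that $x_n$ has mean value $1$. So $x_n\geq1/2$ infinitely often.

Let $L'$ be the ordinary Lie subalgebra generated by $V$. By Jacobson's formula for the $p$-th power of a sum, $L$ is spanned by the iterated $p$-th powers of the elements of a homogeneous basis of $L'$. For $n\geq2$ we have $L'_n=[L'_{n-1},V]$, and therefore
\[
c_n\leq d\,c_{n-1}+\sum_{j\geq1,\ p^j\mid n}c_{n/p^j}=d\,c_{n-1}+O(\rho^{n/2}).
\]
It follows that $x_{n-1}\geq\frac{n-1}{n}\cdot\frac{\rho}{d}\,x_n-o(1)$.
\end{proof}

The next proposition is the key step. It says that a single inverse root of maximal size forces $\delta$ to be a scalar on almost all of $L_n$.

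\begin{prop}\label{prop:key}
Let $\delta\in\Delta$ have order $e$, and let $\rho\omega\in\Gamma_\delta$. Then $\omega^e=1$, and the endomorphism $\delta-\omega^n$ of $L_n$ has rank $O(\sigma^n)$.
\end{prop}
\begin{proof}
Consider the nonnegative numbers
\[
u_n=n\rho^{-n}\sum_\lambda\bigl(1-{\rm Re}(\lambda\omega^{-n})\bigr)
=n\rho^{-n}\bigl(c_n-{\rm Re}(\omega^{-n}\ell_n(\delta))\bigr),
\]
where $\lambda$ runs over the eigenvalues of $\delta$ on $L_n$, with multiplicities. By Lemma~\ref{lem:estimate} we have $u_n=T(n)+O((\sigma/\rho)^n)$, where
\[
T(n)={\rm Re}\sum_{\beta\in\Gamma_1}\Bigl(\frac{\beta}{\rho}\Bigr)^n-{\rm Re}\sum_{\gamma\in\Gamma_\delta}\Bigl(\frac{\gamma}{\rho\omega}\Bigr)^n .
\]
The mean value of $T$ is $1-\nu$, where $\nu\geq1$ is the multiplicity of $\rho\omega$ in $\Gamma_\delta$. Lemma~\ref{lem:trig} gives $\nu=1$ and $T=0$. Hence
\begin{equation}\label{eq:small}
u_n=O((\sigma/\rho)^n).
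\end{equation}

If $x_n\geq\varepsilon$, then some eigenvalue $\lambda$ on $L_n$ satisfies $1-{\rm Re}(\lambda\omega^{-n})\leq u_n/\varepsilon$. All eigenvalues satisfy $\lambda^e=1$. So along the sequence of $n$ given by Lemma~\ref{lem:consecutive}, both $\omega^{en}$ and $\omega^{e(n-1)}$ tend to $1$. Taking the quotient, we find $\omega^e=1$.

Now every $\lambda\omega^{-n}$ is an $e$-th root of unity. Each eigenvalue $\lambda\neq\omega^n$ therefore contributes at least $1-\cos(2\pi/e)>0$ to the sum defining $u_n$. (If $e=1$ there is no such eigenvalue.) By \eqref{eq:small}, there are $O(\sigma^n)$ such eigenvalues.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:S}. Then $c_n=\rho^n/n+O(\sigma^n)$. The set
\[
\Delta_*=\{\delta\in\Delta\mid\Gamma_\delta\neq\emptyset\}
\]
is a normal subgroup of $\Delta$, and there is a $\Delta$-invariant linear character $\omega$ of $\Delta_*$ with the following properties.
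\begin{enumerate}
\item[(a)] If $\delta\in\Delta_*$, then $\rho\,\omega(\delta)\in\Gamma_\delta$, and $\delta-\omega(\delta)^n$ has rank $O(\sigma^n)$ on $L_n$.
\item[(b)] For every irreducible character $\chi$ of $\Delta$,
\[
m_n(\chi)=\frac{\langle\chi|_{\Delta_*},\omega^n\rangle}{[\Delta:\Delta_*]}\cdot\frac{\rho^n}{n}+O(\sigma^n).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:key} with $\delta=1$ shows that $\Gamma_1=\{\rho\}$. The estimate for $c_n$ now follows from Lemma~\ref{lem:estimate}.

Say that $\delta$ is \emph{almost scalar with value $\omega$} if $\omega\in k^\times$ and $\delta-\omega^n$ has rank $O(\sigma^n)$ on $L_n$. The value is unique. Indeed, two values $\omega$ and $\omega'$ would have a common eigenvector in $L_n$ for all large $n$, so that $\omega^n=\omega'^n$ for all large $n$.

By Proposition~\ref{prop:key}, each $\delta\in\Delta_*$ is almost scalar, with a value $\omega(\delta)$ such that $\rho\,\omega(\delta)\in\Gamma_\delta$. Conversely, if $\delta$ is almost scalar with value $\omega$, then
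\begin{equation}\label{eq:trace}
\ell_n(\delta)=\omega^n\rho^n/n+O(\sigma^n),
\end{equation}
and so $\Gamma_\delta\neq\emptyset$ by Lemma~\ref{lem:estimate}. Thus $\Delta_*$ is the set of almost scalar elements. On $L_n$ we have
\[
\rank\bigl(\delta\delta'-(\omega\omega')^n\bigr)\leq\rank(\delta-\omega^n)+\rank(\delta'-\omega'^n),
\]
and ranks are preserved by conjugation. So $\Delta_*$ is a normal subgroup and $\omega$ is an invariant character. This proves (a).

For $\delta\notin\Delta_*$, Lemma~\ref{lem:estimate} gives $\ell_n(\delta)=O(\sigma^n)$. We insert this and \eqref{eq:trace} into $m_n(\chi)=|\Delta|^{-1}\sum_\delta\ell_n(\delta)\overline{\chi(\delta)}$ and obtain (b).
\end{proof}

\begin{rmk}\label{rmk:Z}
Let $Z$ be the subgroup of elements of $\Delta$ that act as scalars on $V$. It is cyclic and central, since $\Delta$ acts faithfully on $V$. If $z\in Z$ acts on $V$ as $\zeta$, then it acts on $L_n$ as $\zeta^n$. Hence $Z\subseteq\Delta_*$, and $\omega|_Z$ is the faithful character by which $Z$ acts on $V$.
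\end{rmk}

\section{Mild groups}
\begin{defn}
A pair is \emph{mild} if $R=\Tor_2^A(k,k)$ is finite-dimensional and $\Tor_3^A(k,k)=0$. We write $r=\dim R$, and we let $k_1,\ldots,k_r\geq2$ be the degrees of a homogeneous basis of $R$. Thus
\[
f_1(t)=1-dt+t^{k_1}+\cdots+t^{k_r}.
\]
A mild pair is \emph{Golod--Shafarevich} if $f_1(\tau)<0$ for some $\tau\in(0,1)$.
\end{defn}

A finitely presented pro-$p$-group is mild, with respect to the Zassenhaus filtration, if it has a minimal presentation whose relators have strongly free initial forms. In that case $\gr(\F_p[[G]])$ is the quotient of a free algebra by these forms \cite{La,Fo,Ga}, and it has global dimension at most $2$ \cite{An}. So a mild group gives a mild pair, in which $d$ and $r$ are the numbers of generators and relations of the group. If $d\geq3$ and $r<d^2/4$, then $f_1(2/d)<0$, and the pair is Golod--Shafarevich.

\begin{lem}
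A mild Golod--Shafarevich pair satisfies \eqref{eq:S}.
\end{lem}
\begin{proof}
The series $1/f_1$ has nonnegative coefficients. By Pringsheim's theorem, $1/\rho$ is the smallest positive zero of $f_1$. Hence $1/\rho<\tau<1$. The function $f_1$ is convex on $[0,\infty)$ and is negative at $\tau$, so $f_1'(1/\rho)<0$.
\end{proof}

\begin{prop}\label{prop:integer}
Let the pair be mild and Golod--Shafarevich, and suppose that $\Delta_*\neq Z$. Then there is a subset $J$ of $\{1,\ldots,r\}$ such that $\sum_{i\in J}\rho^{1-k_i}$ is a positive integer.
\end{prop}
\begin{proof}
Take $\delta\in\Delta_*\setminus Z$ of order $e$, and put $\omega=\omega(\delta)$ and $t_0=1/\rho$. Choose a homogeneous basis of $R$ consisting of eigenvectors of $\delta$. Write the eigenvalue of its $i$-th element as $\lambda_i\omega^{k_i}$, and write the eigenvalues on $V$ as $\xi_1\omega,\ldots,\xi_d\omega$. All $\lambda_i$ and $\xi_h$ are $e$-th roots of unity. Applying Theorem~\ref{thm:main}(a) to $\delta^j$, we get
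\[
0=f_{\delta^j}(\omega^{-j}t_0)=1-t_0\sum_{h=1}^d\xi_h^j+\sum_{i=1}^r\lambda_i^jt_0^{k_i}\qquad(0\leq j<e).
\]
Average these equations over $j$, and subtract the equation for $j=0$. The result is
\[
a\,t_0=\sum_{i\in J}t_0^{k_i},
\]
where $J=\{i\mid\lambda_i\neq1\}$ and $a$ is the number of $h$ with $\xi_h\neq1$. As $\delta$ is not a scalar on $V$, we have $a\geq1$.
\end{proof}

\begin{thm}\label{thm:equi}
Let the pair be mild and Golod--Shafarevich. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The polynomial $f_1$ is irreducible over $\Q$.
\item[(b)] We have $\rho>d-1$.
\item[(c)] We have $d\geq5$ and $r\leq d$, and $f_1\neq(1-t)(1-(d-1)t)$.
\end{enumerate}
Then $\Delta_*=Z$. For every irreducible character $\chi$ of $\Delta$ there is a residue class modulo $|Z|$ such that
\[
m_n(\chi)=\frac{\chi(1)}{[\Delta:Z]}\cdot\frac{\rho^n}{n}+O(\sigma^n)
\]
for $n$ in this class, and $m_n(\chi)=0$ for all other $n$.
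\end{thm}
\begin{proof}
Suppose that $\Delta_*\neq Z$, and put $t_0=1/\rho$. By Proposition~\ref{prop:integer} and the equation $f_1(t_0)=0$, there are an integer $a\geq1$ and a nonempty set $J$ with
\begin{equation}\label{eq:two}
\sum_{i\in J}t_0^{k_i-1}=a,\qquad\sum_{i=1}^rt_0^{k_i-1}=d-\rho .
\end{equation}

(a) The first equation makes $t_0$ a zero of a nonzero rational polynomial of degree less than $\deg f_1$. This is impossible.

(b) The two equations give $a\leq d-\rho<1$, a contradiction.

(c) On $[0,1]$ we have $f_1(t)\leq1-dt+dt^2$. At $t=1/(d-2)$ the right side equals $(4-d)/(d-2)^2<0$. Hence $\rho>d-2\geq3$, and \eqref{eq:two} forces $a=1$. Let $q$ be the number of $i\in J$ with $k_i=2$. The equations \eqref{eq:two} become
\[
\rho=q+\sum_{i\in J,\ k_i\geq3}t_0^{k_i-2},\qquad d-1-\rho=\sum_{i\notin J}t_0^{k_i-1}.
\]
Adding them, we see that the integer $s=d-1-q$ is a sum of $r-q\leq s+1$ numbers, each in the interval $(0,1/3)$. Thus $0\leq s\leq(s+1)/3$, so $s=0$ and the sum is empty. Then $r=q=d-1$ and $f_1=(1-t)(1-(d-1)t)$, which was excluded.

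Therefore $\Delta_*=Z$. By Remark~\ref{rmk:Z}, the restriction of $\chi$ to $Z$ equals $\chi(1)\omega^n$ for $n$ in exactly one class modulo $|Z|$. For other $n$ the character $\chi$ cannot occur in $L_n$. The formula follows from Theorem~\ref{thm:main}(b).
\end{proof}

The Hausdorff dimension of a closed subgroup $H$ of $G$, with respect to the Zassenhaus filtration, is the lower limit of $\log[HG_{(n)}:G_{(n)}]/\log[G:G_{(n)}]$.

\begin{cor}\label{cor:Hausdorff}
Suppose that $G$ and $\Delta$ give a pair as in Theorem~\ref{thm:equi}, and put $z=|Z|$. Then the subgroup $G^\Delta$ of fixed points has Hausdorff dimension
\[
\frac{z}{|\Delta|}\cdot\frac{\rho-1}{\rho^z-1}.
\]
In particular, the dimension is $1/|\Delta|$ if no nontrivial element of $\Delta$ is a scalar on $G/G_{(2)}$.
\end{cor}
\begin{proof}
Under a coprime action, fixed points of a quotient lift to fixed points. Hence
\[
\log_p[G^\Delta G_{(n+1)}:G_{(n+1)}]=\sum_{i\leq n}m_i(1).
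\]
Let $n'$ be the largest multiple of $z$ with $n'\leq n$. By Theorems~\ref{thm:main} and \ref{thm:equi},
\[
\sum_{i\leq n}m_i(1)\sim\frac{z}{|\Delta|}\cdot\frac{\rho^{n'}}{n(1-\rho^{-z})},\qquad
\sum_{i\leq n}c_i\sim\frac{\rho^n}{n(1-\rho^{-1})}.
\]
The lower limit of the ratio is attained along the $n$ with $n-n'=z-1$.
\end{proof}

\section{Missing characters}
We now drop the conditions of Theorem~\ref{thm:equi}. Ideals are understood to be graded and restricted. For a graded vector space $M$ we write $H_M(t)=\sum(\dim M_n)t^n$. The next lemma shows that an ideal which grows more slowly than $L$ must be free.

\begin{lem}\label{lem:free}
Let the pair be mild and Golod--Shafarevich. Let $\fn$ be an ideal of $L$ with $\dim\fn_n=O(\sigma_1^n)$ for some $1<\sigma_1<\rho$. Then $u(\fn)$ is a free associative algebra.
\end{lem}
\begin{proof}
Put $t_0=1/\rho$, $Q=L/\fn$ and $B=u(Q)$. By the Poincar\'e--Birkhoff--Witt theorem, $H_{u(\fn)}$ converges at $t_0$, and $H_A=H_{u(\fn)}H_B$. Since $H_A$ has a pole at $t_0$, the series $H_B$ diverges there.

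The minimal resolution $0\to A\otimes R\to A\otimes V\to A\to k\to0$ is also a free resolution over $u(\fn)$, and $k\otimes_{u(\fn)}A=B$. Hence
\[
M=\Tor_2^{u(\fn)}(k,k)=\ker(B\otimes R\to B\otimes V)
\]
is a graded left $B$-submodule of $B\otimes R$. By the bar complex, $M$ is also a graded subquotient of $u(\fn)\otimes u(\fn)$. So $H_M$ converges at $t_0$.

Suppose that $M$ contains a nonzero homogeneous element $x$, and choose $N>\deg x$. Put $B'=u(Q_{>N})$. Then $B$ is a free left $B'$-module on the finitely many ordered monomials, with exponents less than $p$, in a homogeneous basis of $Q_{\leq N}$. The components of $x$ are $k$-linear combinations of these monomials. Therefore $b\mapsto bx$ embeds $B'$ in $M$. But $H_B$ is $H_{B'}$ times a polynomial, so $H_{B'}$ diverges at $t_0$. This is a contradiction.

Thus $M=0$. A connected graded algebra with $\Tor_2(k,k)=0$ is free; see \cite[Chapter 1]{PP}.
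\end{proof}

\begin{thm}\label{thm:missing}
Let the pair be mild and Golod--Shafarevich. Suppose that some irreducible character of $\Delta$ occurs in $L_n$ for only finitely many $n$. Then $L$ has nonzero ideals $\fn$ and $\mathfrak c$, possibly equal, with $[\fn,\mathfrak c]=0$.
\end{thm}
\begin{proof}
Let $\Delta_0$ be the kernel of $\omega\colon\Delta_*\to\C^\times$. It is normal in $\Delta$. If $\Delta_0=1$, then every irreducible character of $\Delta_*$ is a power of $\omega$. By Theorem~\ref{thm:main}(b), every irreducible character of $\Delta$ then occurs infinitely often. So $\Delta_0\neq1$.

Let $U$ be the span of the elements $\delta x-x$ with $\delta\in\Delta_0$ and $x\in L$. Then $U\neq0$, and $\dim U_n=O(\sigma^n)$ by Theorem~\ref{thm:main}(a). We have $L=L^{\Delta_0}\oplus U$ and $[L^{\Delta_0},U]\subseteq U$. Put $\fm=U+[U,U]$. Then $[L,U]\subseteq\fm$, and by the Jacobi identity
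\[
[L,[U,U]]\subseteq[[L,U],U]\subseteq[L,U]\subseteq\fm .
\]
So $\fm$ is an ordinary Lie ideal, with $\dim\fm_n=O(n\sigma^n)$. The iterated $p$-th powers of a homogeneous basis of $\fm$ span a nonzero $\Delta$-invariant ideal $\fn$, and $\dim\fn_n=O(n\sigma^n)$ as well.

By Lemma~\ref{lem:free}, the algebra $u(\fn)$ is free. By semisimplicity, we can choose a $\Delta$-invariant graded subspace $W$ of $\fn$ that maps isomorphically onto the indecomposables of $u(\fn)$. Then $u(\fn)$ is the tensor algebra of $W$, and $\fn$ is the free restricted Lie algebra on $W$. If $\dim W=1$, then $\fn$ is abelian and we take $\mathfrak c=\fn$. We may therefore assume that $\dim W\geq2$.

We claim that $\Delta$ does not act faithfully on $\fn$. If it does, choose a faithful finite-dimensional submodule $W'$ of $W$ with $\dim W'\geq2$. Grade the free restricted Lie algebra on $W'$ by word length. With $\Delta$ it forms a mild Golod--Shafarevich pair, whose polynomial $f_1$ is $1-(\dim W')t$. By Theorem~\ref{thm:equi}(a), every irreducible character has infinite total multiplicity in this subalgebra of $L$. This contradicts the hypothesis, because each $L_n$ is finite-dimensional.

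So there is $\delta\neq1$ that acts trivially on $\fn$. For $x\in L$ and $y\in\fn$ we have $[x,y]\in\fn$, and hence
\[
[\delta x-x,y]=\delta[x,y]-[x,y]=0 .
\]
Some $\delta x-x$ is nonzero. Thus the centralizer $\mathfrak c$ of $\fn$ is a nonzero ideal.
\end{proof}

\section{Some examples}
\subsection{Balanced mild groups}
Let $G$ be mild with $d\geq5$ generators and $d$ relations. Mild Galois groups with tame ramification over $\Q$, such as those of Labute \cite{La}, have balanced presentations. Since $r=d<d^2/4$, the pair is Golod--Shafarevich, and Theorem~\ref{thm:equi}(c) applies to every $\Delta$. In particular every eigenspace of every automorphism of order prime to $p$ is infinite-dimensional.

If all relations are quadratic, then $\rho=(d+\sqrt{d^2-4d})/2$. If $p$ is odd and $\Delta$ is generated by an involution acting as $-1$ on $G/G_{(2)}$, then $G^\Delta$ has Hausdorff dimension $1/(\rho+1)$.

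\subsection{Free products of Demushkin groups and free pro-$p$-groups}
Let $G$ be a free pro-$p$ product of $r\geq0$ Demushkin groups, each of rank at least $2$, and a free pro-$p$-group. Assume that the total rank $d$ is at least $3$. Then $G$ is mild \cite{Fo,Ga}, and $f_1(t)=1-dt+rt^2$ by \cite[Section 6]{MRT}. Since $r\leq d/2<d-1$, we have
\[
f_1\Bigl(\frac1{d-1}\Bigr)=\frac{r-(d-1)}{(d-1)^2}<0 .
\]
Thus the pair is Golod--Shafarevich and $\rho>d-1$. Theorem~\ref{thm:equi}(b) applies to every $\Delta$, whether or not it respects the decomposition of $G$.

\subsection{Direct products of two free pro-$p$-groups}
Let $G=F_a\times F_b$ be a product of free pro-$p$-groups of ranks $a\geq b\geq2$. Then $A$ is a tensor product of two free algebras, the pair is mild, and $f_1=(1-at)(1-bt)$. Let $\Delta=\Delta_1\times\Delta_2$, where $\Delta_1$ and $\Delta_2$ are nontrivial and act on the two factors separately. As $L$ is the direct product of the two free restricted Lie algebras, a character $\chi_1\otimes\chi_2$ with $\chi_1\neq1$ and $\chi_2\neq1$ never occurs.

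If $a>b$, the pair is Golod--Shafarevich and $\Delta_2\subseteq\ker\omega$. So the exception in Theorem~\ref{thm:missing} does occur. If $a=b$, the pole is double and $c_n\sim2a^n/n$. So the simplicity of the pole cannot be dropped from Theorem~\ref{thm:main}.

\begin{question}
Let $G$ be a finitely presented Golod--Shafarevich pro-$p$-group that is not mild. Suppose that every nontrivial closed normal subgroup has a graded Lie algebra, for the induced filtration, with the same exponential growth rate as $\gr(G)$. Does every irreducible character of $\Delta$ occur in infinitely many of the quotients $G_{(n)}/G_{(n+1)}$?
\end{question}

\end{document}
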